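\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmix}{T_{\rm mix}}

\title{Sharp entropy contraction for the systematic scan dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The systematic scan dynamics resamples the coordinates of a distribution one after another in a fixed order. Blanca and Rafid recently showed that it mixes in $O(\log n)$ sweeps under $C$-approximate tensorization of entropy, total connectedness, and a lower bound $b$ on the conditional marginals. Their constant is $Cb^{-\Theta(\Delta)}$, where $\Delta$ is the interaction degree.

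We prove that a sweep contracts entropy at rate $\Omega(1/(C\Delta^2\log(1/b)))$. No connectivity assumption is needed, and $b$ only has to bound the single-site transition probabilities. This rate is optimal up to a universal constant, in the three parameters simultaneously, unless $b$ is doubly exponentially small in $\Delta$. The assumption on $b$ cannot be removed: on three coordinates and with $C=O(1)$, the mixing time can be arbitrarily large.

When the individual interactions are weak, we remove the dependence on both $\Delta$ and $b$, and we require only a modified log-Sobolev inequality for the Glauber dynamics. Consequently, every scan order mixes in $O(\log n)$ sweeps for the hard-core model in the tree-uniqueness region on graphs of arbitrary degree, and for the Sherrington--Kirkpatrick model at every inverse temperature $\beta<1/2$.
\end{abstract}

\section{Introduction}

Gibbs sampling draws from a high-dimensional distribution by repeatedly resampling one coordinate given all the others. Let $\mu$ be a distribution with finite support $\Omega\subseteq\prod_{v\in V}\Sigma_v$, where $|V|=n$, and let $P_v$ be the transition matrix of this \emph{heat-bath update} at $v$. The \emph{Glauber dynamics} picks $v$ at random. The \emph{systematic scan dynamics} follows a fixed order $\pi$. Once the coordinates are labeled $1,\dots,n$ according to $\pi$, one step of it, called a \emph{sweep}, is
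\[
 P_\pi=P_1P_2\cdots P_n .
\]
Its mixing time $\tmix(P_\pi)$ is the number of sweeps needed to come within total variation distance $1/4$ of $\mu$ from every initial state. Functional inequalities for the Glauber dynamics are now known for many models. We ask how much is lost when they are transferred to the scan.

For $f\ge0$, write $\Ent_\mu(f)=\mu[f\log f]-\mu[f]\log\mu[f]$. Let $\Ent_i(f)$ and $\Var_i(f)$ be the entropy and variance of $f$ given all coordinates other than $i$. We measure the progress of a sweep by the least $K_\pi\in[1,\infty]$ such that
\[
 \Ent_\mu(P_\pi f)\le\Big(1-\frac1{K_\pi}\Big)\Ent_\mu(f)\qquad\text{for all }f\ge0.
\]
Following~\cite{BR}, a graph on $V$ is a \emph{commutation graph} if $P_iP_j=P_jP_i$ whenever $i\not\sim j$. The interaction graph of a spin system is an example.

\begin{definition}[Approximate tensorization]
The distribution $\mu$ satisfies \emph{$C$-approximate tensorization of entropy}, abbreviated $\mathrm{AT}(C)$, if $\Ent_\mu(f)\le C\sum_i\mu[\Ent_i(f)]$ for all $f\ge0$. Approximate tensorization of variance is the same inequality for $\Var$ and real $f$.
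\end{definition}

Blanca and Rafid~\cite{BR} proved that $\mathrm{AT}(C)$ and a commutation graph of maximum degree $\Delta$ give
\begin{equation}\label{eq:BR}
 K_\pi\le1+C\Delta\Big(\frac{6\log(1/b)}{b^6}\Big)^{\Delta}
\end{equation}
under two further assumptions. Both concern all \emph{pinnings}, that is, conditionings on the values of a subset of the coordinates. The first is \emph{$b$-marginal boundedness}: under every pinning, all nonzero single-site marginals are at least $b$. The second is \emph{total connectedness}: under every pinning, the support is connected by single-site changes. We drop the second assumption and weaken the first.

\begin{definition}[$b$-local boundedness]
The distribution $\mu$ is \emph{$b$-locally bounded} if every nonzero entry of every $P_i$ is at least $b$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $C\ge1$ and $0<b\le1/2$. Suppose that $\mu$ satisfies $\mathrm{AT}(C)$, is $b$-locally bounded, and has a commutation graph of maximum degree at most $\Delta$. Then, for every scan order $\pi$,
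\[
 K_\pi\le K:=1+C\Delta^2\big(2+\log(1/b)\big)
 \qquad\text{and}\qquad
 \tmix(P_\pi)\le\big\lceil K\log\big(8Cn\log(1/b)\big)\big\rceil .
\]
If $\mu$ is $b$-marginally bounded, the factor $C$ inside the logarithm can be omitted.
\end{theorem}

For variance, \cite{BR} obtains the constant $1+C\Delta^2$ with no assumption on the marginals. One would like the same statement for entropy. Our second result shows that it is false, and that the product $C\Delta^2\log(1/b)$ is the correct answer.

\begin{theorem}\label{thm:sharp}
There is a universal constant $\kappa$ with the following property. Whenever $C,\Delta,1/b\ge\kappa$ and $\log\log(1/b)\le\Delta/\kappa$, some distribution satisfying the assumptions of Theorem~\ref{thm:main} has a scan order with
\[
 K_\pi\ge\kappa^{-1}\,C\Delta^2\log(1/b).
\]
\end{theorem}

The dependence on $\Delta$ and on $b$ is also present in the mixing time itself.

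\begin{theorem}\label{thm:mixlower}
There is a universal constant $\kappa$ such that totally connected distributions satisfying $\mathrm{AT}(\kappa)$, and scan orders for them, exist with each of the following properties.
\begin{enumerate}
\item Given $\Delta\ge\kappa$ and $n\ge\kappa\Delta$, the distribution has $n$ coordinates, is $\frac12$-locally bounded, has a commutation graph of maximum degree at most $\Delta$, and
$\tmix(P_\pi)\ge\kappa^{-1}\Delta^2\log(n/\Delta)$.
\item Given $b\le1/\kappa$, the distribution has three coordinates, is $b$-marginally bounded, and
$\tmix(P_\pi)\ge\kappa^{-1}\log(1/b)/\log\log(1/b)$.
\end{enumerate}
\end{theorem}

By the second part, no function of $C$, $\Delta$ and $n$ alone bounds the mixing time. Two gaps remain. For fixed $C$ and $\Delta$ and $b\to0$, our upper and lower bounds on $K_\pi$ differ by a factor $\log\log(1/b)$. Also, the joint lower bound of Theorem~\ref{thm:sharp} is for $K_\pi$ under local boundedness; we do not claim it for $\tmix$ or under the stronger assumptions of~\cite{BR}.

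These examples have strong interactions. In many natural models of large degree, each interaction is weak, and then neither $\Delta$ nor $b$ is needed. Moreover, approximate tensorization can be replaced by the following weaker inequality. Let $\cE(f,g)=\sum_i\mu[(f-P_if)g]$.

\begin{definition}[Modified log-Sobolev inequality]
The distribution $\mu$ satisfies $\mathrm{MLSI}(C)$ if $\Ent_\mu(f)\le C\,\cE(f,\log f)$ for all $f>0$. Equivalently, the Glauber dynamics has modified log-Sobolev constant at least $1/(Cn)$.
\end{definition}

Our first criterion allows hard constraints.

\begin{theorem}\label{thm:pair}
Suppose that, for all $i\ne j$, every conditional law of the pair of coordinates $\{i,j\}$ given the others satisfies $\mathrm{AT}(1+\varepsilon_{ij})$, where $\varepsilon_{ij}=\varepsilon_{ji}\ge0$. Let $W=\max_i\sum_{j\ne i}\varepsilon_{ij}$. If $\mu$ satisfies $\mathrm{MLSI}(C)$, then it satisfies $\mathrm{AT}(1+2CW)$, and for every scan order
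\[
 K_\pi\le1+(1+2CW)We^{W}.
\]
\end{theorem}

Our second criterion exploits cancellations between interactions. Consider a spin system
\begin{equation}\label{eq:soft}
 \mu(x)\propto\exp\Big(\sum_{i<j}J_{ij}(x_i,x_j)+\sum_ih_i(x_i)\Big),\qquad x\in[q]^n,
\end{equation}
with real-valued $J_{ij}$ and $h_i$. Set $J_{ji}(c,a)=J_{ij}(a,c)$ and $J_{ii}=0$. Let $T_\pi$ be the $nq\times nq$ matrix with entries $T_\pi((i,a),(j,c))=J_{ij}(a,c)\one\{j<i\}$, let $\|T_\pi\|$ be its Euclidean operator norm, and put
\[
 s=\max_i\sum_j\|J_{ij}\|_\infty^2,\qquad
 \Gamma_\pi=2e^{4s}\big(\sqrt2\,\|T_\pi\|+6se^{4\sqrt s}\big)^2 .
\]

\begin{theorem}\label{thm:soft}
Let $\mu$ be as in~\eqref{eq:soft} and let $\pi$ be a scan order. If $\mu$ satisfies $\mathrm{MLSI}(C)$, then
\[
 K_\pi\le1+C\Gamma_\pi
 \qquad\text{and}\qquad
 \tmix(P_\pi)\le1+\big\lceil(1+C\Gamma_\pi)\log\big(8+24\sqrt{sn^3}\big)\big\rceil.
\]
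If $\mu$ satisfies $C$-approximate tensorization of variance, then $\Var_\mu(P_\pi f)\le\big(1-\frac1{1+C\Gamma_\pi}\big)\Var_\mu(f)$ for all $f$.
\end{theorem}

We briefly describe other related work. The scan has long been known to mix rapidly under Dobrushin-type conditions~\cite{Hayes,DGJ}, and monotone systems of unbounded degree were treated in~\cite{BZ}. General comparisons with the Glauber dynamics have mostly concerned spectral gaps. Gaitonde and Mossel~\cite{GM} proved a comparison that is sharp in terms of $n$, as shown by an example of Roberts and Rosenthal~\cite{RR}; see also~\cite{Kwon}. They asked whether modified log-Sobolev constants can be compared as well. Theorems~\ref{thm:pair} and~\ref{thm:soft} give such comparisons for weak interactions, and Theorem~\ref{thm:mixlower} shows that some assumption is necessary. For continuous targets with regular conditionals, conductance bounds for the scan were derived from functional inequalities in~\cite{GDK}. To our knowledge, \eqref{eq:BR} was the best available bound under approximate tensorization of entropy.

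\subsection{Proof ideas}

Theorem~\ref{thm:main} uses the peeling scheme of~\cite{BR}. Just after $P_i$ is applied, the function does not depend on coordinate $i$. Any dependence that reappears is charged to later updates at neighbors of $i$. In~\cite{BR} this dependence is measured by $\mu[\Ent_i(f)]$, which obeys no triangle inequality, so each neighbor costs a multiplicative factor. We measure it by $\mu[\Var_i(\sqrt f)]^{1/2}$. This is a Hellinger distance, and each neighbor costs an additive term. We return to entropy only once, at the price $2+\log(1/b)$. The comparison of a discrete-time entropy loss with a Dirichlet form of $\sqrt f$ goes back to Miclo~\cite{Miclo}.

Theorem~\ref{thm:pair} retains a negative term that is discarded in the recursion of~\cite{BR}. The resulting inequality, applied along the continuous-time Glauber dynamics, also upgrades $\mathrm{MLSI}$ to $\mathrm{AT}$. Theorem~\ref{thm:soft} needs a different argument. Changing one spin of the initial state slightly tilts each earlier update of the sweep. To first order, the tilts act through the matrix $T_\pi$, and this leads to a pointwise reverse log-Sobolev inequality for $P_\pi$, in the sense familiar for diffusion semigroups~\cite{BGL}. The triangular part of a matrix plays a similar role in the analysis of the Gauss--Seidel method~\cite{Oswald}.

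The examples for Theorem~\ref{thm:sharp} and Theorem~\ref{thm:mixlower}(2) contain a set of very small measure. Each of its states has an exit toward much heavier states, which gives approximate tensorization. However, the scan reaches each exit at a moment when it is closed. In Theorem~\ref{thm:sharp} the exits are operated by $m\asymp\Delta$ spins, which switch them at an entropy cost of only $O(1/m)$. This switch is modeled on the slowly rotating projections of~\cite{RechtRe} and on the worst case of cyclic coordinate descent~\cite{SunYe}.

\subsection{Applications to spin systems}

Theorem~\ref{thm:main} improves the constants in every application of~\eqref{eq:BR}. For example, the monomer--dimer model with fugacity $\lambda$ on a graph of maximum degree $d$ is $\frac{\min\{1,\lambda\}}{1+\lambda}$-locally bounded, so $K_\pi=O_\lambda(Cd^2)$. We now turn to models for which no bound on the degree is needed.

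\subsubsection{The hard-core model}

The hard-core model gives each independent set $I$ of a graph a probability proportional to $\lambda^{|I|}$. Its tree-uniqueness threshold is $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. If the maximum degree is at most $\Delta\ge3$ and $\lambda\le(1-\delta)\lambda_c(\Delta)$, the model satisfies $\mathrm{MLSI}(C)$ with $C$ depending only on $\delta$~\cite{CE,CFYZ}.

\begin{corollary}\label{cor:hardcore}
Let $\delta\in(0,1)$, $\Delta\ge3$ and $0<\lambda\le(1-\delta)\lambda_c(\Delta)$. On every graph with $n\ge2$ vertices and maximum degree at most $\Delta$, every scan order for the hard-core model has $\tmix(P_\pi)=O_\delta(\log n)$. The implied constant does not depend on $\Delta$.
\end{corollary}

For $\lambda\asymp1/\Delta$, the factor multiplying $C$ in~\eqref{eq:BR} is $\Delta^{\Theta(\Delta)}$.

\subsubsection{Dense Ising models}

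Let $\mu(x)\propto\exp(\frac12x^{\top}Jx+h^{\top}x)$ on $\{\pm1\}^n$, where $J$ is symmetric with zero diagonal. If $\lambda_{\max}(J)-\lambda_{\min}(J)\le1-\delta$, then $\mu$ satisfies $\mathrm{MLSI}(O(1/\delta))$~\cite{AJKPV}. In the Sherrington--Kirkpatrick (SK) model, the entries $J_{ij}$, $i<j$, are independent $N(0,\beta^2/n)$ variables. Wang~\cite{Wang} proved that for $\beta<1/2$, with probability $1-o(1)$, this model satisfies $\mathrm{MLSI}(O_\beta(1))$ for all $h$.

\begin{corollary}\label{cor:ising}
The following bounds hold for all external fields and all scan orders simultaneously.
\begin{enumerate}
\item If $\lambda_{\max}(J)-\lambda_{\min}(J)\le1-\delta$, then $\tmix(P_\pi)=O(\delta^{-1}\log^3n)$.
\item For the SK model at any fixed $\beta$, with probability $1-o(1)$ we have $\Gamma_\pi=O_\beta(1)$. If $\beta<1/2$, then with probability $1-o(1)$ we have $\tmix(P_\pi)=O_\beta(\log n)$.
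\end{enumerate}
\end{corollary}

The restriction $\beta<1/2$ comes only from the input on the Glauber dynamics. For instance, the preprint~\cite{OpenAI} states a dimension-free Poincar\'e inequality at zero field for all $\beta<1$. Given that result, Theorem~\ref{thm:soft} shows that every sweep contracts variance by a constant factor in this whole range.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le\kappa B$ for a universal constant $\kappa$, and $\mu_*=\min_{x\in\Omega}\mu(x)$. An \emph{$i$-line} is a maximal set of states of $\Omega$ that agree outside coordinate $i$. The operator $P_i$ is the orthogonal projection in $L^2(\mu)$ onto the functions that are constant on $i$-lines.

\subsection{Entropy}

Let $d(a,c)=a\log(a/c)-a+c$, and recall that $d(a,c)\ge(\sqrt a-\sqrt c)^2$. For a nonnegative weight $w$, not necessarily normalized, define
\begin{equation}\label{eq:variational}
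 \Ent_w(f)=\inf_{c>0}\sum_xw(x)\,d(f(x),c).
\end{equation}
The optimal $c$ is the $w$-average of $f$, so this extends the usual definition. By~\eqref{eq:variational}, $\Ent_w(f)$ is homogeneous, increasing and superadditive in $w$. It is also homogeneous and convex, hence subadditive, in $f$. We abbreviate
\[
 D_i(f):=\mu[\Ent_i(f)]=\mu[d(f,P_if)]=\Ent_\mu(f)-\Ent_\mu(P_if)=\sum_{i\text{-lines }\Lambda}\Ent_{\mu\one_\Lambda}(f).
\]
If $w$ is supported on two points $x,y$ with $w(x)\le w(y)$, then~\eqref{eq:variational} gives
\begin{equation}\label{eq:twopoint}
 \Ent_w(f)\ge\tfrac12w(x)\big(\sqrt{f(x)}-\sqrt{f(y)}\big)^2 .
\end{equation}
For a probability distribution $p$ with smallest atom $p_*$, we have
\begin{equation}\label{eq:onesite}
 \Ent_p(f)\le p[f]\log(1/p_*)
 \quad\text{and}\quad
 \Var_p(\sqrt f)\le\Ent_p(f)\le\big(2+\log(1/p_*)\big)\Var_p(\sqrt f).
\end{equation}
The last inequality follows from~\cite[Theorem~A.1]{DSC}, which gives the optimal constant $\log(1/p_*-1)/(1-2p_*)$. We also use the standard fact that a product of distributions satisfying $\mathrm{AT}(C)$ satisfies $\mathrm{AT}(C)$.

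\subsection{Entropy loss and mixing times}

Given $f\ge0$, let $f_{n+1}=f$, $f_j=P_jf_{j+1}$ and $\delta_j=D_j(f_{j+1})$. Then $f_1=P_\pi f$ and
\begin{equation}\label{eq:telescope}
 \sum_j\delta_j=\Ent_\mu(f)-\Ent_\mu(P_\pi f).
\end{equation}
Thus, if $\Ent_\mu(P_\pi f)\le A\sum_j\delta_j$ for all $f$, then $K_\pi\le1+A$.

Densities with respect to $\mu$ evolve under the adjoint of $P_\pi$, which is the scan in the reversed order $\bar\pi$. Suppose that $K_{\bar\pi}\le K$ and that $\KL(P_\pi^{t_0}(x,\cdot)\,\|\,\mu)\le B$ for all $x$, where $B\ge1/8$. Pinsker's inequality then yields
\begin{equation}\label{eq:mixing}
 \tmix(P_\pi)\le t_0+\lceil K\log(8B)\rceil .
\end{equation}

\section{Contraction of entropy with quadratic dependence on the degree}

For $g\ge0$, define
\[
 H_i(g):=\mu[\Var_i(\sqrt g)]^{1/2}=\|\sqrt g-P_i\sqrt g\|_{2,\mu}.
\]
This is the distance in $L^2(\mu)$ from $\sqrt g$ to the functions that are constant on $i$-lines.

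\begin{lemma}\label{lem:hellinger}
For all $i,j$ and $g\ge0$ we have $H_i(P_jg)\le H_i(g)+\sqrt{D_j(g)}$. If $P_i$ and $P_j$ commute, then $H_i(P_jg)\le H_i(g)$.
\end{lemma}

\begin{proof}
The first claim follows from the triangle inequality, since
\[
 \|\sqrt g-\sqrt{P_jg}\|_{2,\mu}^2\le\mu[d(g,P_jg)]=D_j(g).
\]
For the second, let $u=(P_i\sqrt g)^2$. Then $P_iu=u$, and so $P_iP_ju=P_ju$. Hence $\sqrt{P_ju}$ is constant on $i$-lines. The Cauchy--Schwarz inequality gives $P_j\sqrt{gu}\le\sqrt{P_jg\cdot P_ju}$. Therefore
\[
 H_i(P_jg)^2\le\|\sqrt{P_jg}-\sqrt{P_ju}\|_{2,\mu}^2
 \le\mu[g]+\mu[u]-2\mu[\sqrt{gu}]=H_i(g)^2.\qedhere
\]
\end{proof}

The next estimate uses nothing about $\mu$ beyond its commutation graph.

\begin{theorem}\label{thm:smoothing}
If $\mu$ has a commutation graph of maximum degree at most $\Delta$, then for every scan order and every $f\ge0$,
\[
 \sum_i\mu\big[\Var_i(\sqrt{P_\pi f})\big]\le\Delta^2\big(\Ent_\mu(f)-\Ent_\mu(P_\pi f)\big).
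\]
\end{theorem}

\begin{proof}
We have $H_i(f_i)=0$. Applying Lemma~\ref{lem:hellinger} for $j=i-1,\dots,1$ gives
\[
 H_i(P_\pi f)^2\le\Big(\sum_{j<i,\,j\sim i}\sqrt{\delta_j}\Big)^2\le\Delta\sum_{j\sim i}\delta_j .
\]
When we sum over $i$, each $\delta_j$ occurs at most $\Delta$ times. The claim follows from~\eqref{eq:telescope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply $\mathrm{AT}(C)$ to $P_\pi f$, then~\eqref{eq:onesite} on each line, and then Theorem~\ref{thm:smoothing}:
\[
 \Ent_\mu(P_\pi f)\le C\big(2+\log(1/b)\big)\sum_iH_i(P_\pi f)^2\le(K-1)\sum_j\delta_j .
\]
So $K_\pi\le K$ for every order. Next, $\mathrm{AT}(C)$ for the indicator of a state $x$ reads
\[
 \log(1/\mu(x))\le C\sum_i\log(1/P_i(x,x))\le Cn\log(1/b).
\]
Under $b$-marginal boundedness we have $\mu(x)\ge b^n$ instead. Both mixing bounds now follow from~\eqref{eq:mixing} with $t_0=0$.
\end{proof}

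\section{Contraction of entropy under weak interactions}

\subsection{Nearly independent pairs}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $D_{ij}(g)$ be the averaged entropy of $g$ given the coordinates outside $\{i,j\}$. The chain rule gives $D_i(P_jg)\le D_{ij}(P_jg)=D_{ij}(g)-D_j(g)$. By assumption, $D_{ij}\le(1+\varepsilon_{ij})(D_i+D_j)$. Hence
\begin{equation}\label{eq:pairstep}
 D_i(P_jg)-D_i(g)\le\varepsilon_{ij}\big(D_i(g)+D_j(g)\big).
\end{equation}
Starting from $D_i(f_i)=0$ and iterating, we obtain $D_i(P_\pi f)\le e^W\sum_{j<i}\varepsilon_{ij}\delta_j$. Thus $\sum_iD_i(P_\pi f)\le We^W\sum_j\delta_j$, and it only remains to prove $\mathrm{AT}(1+2CW)$.

By continuity it suffices to consider $g>0$. Put
\[
 g_t=\exp\Big(t\sum_j(P_j-I)\Big)g,\qquad \Phi(t)=\Ent_\mu(g_t),\qquad A(t)=\sum_iD_i(g_t).
\]
Then $\Phi'(t)=-\cE(g_t,\log g_t)$, so $\Phi(t)\le e^{-t/C}\Phi(0)$. The derivative of $D_i(g_t)$ is the sum over $j$ of the derivatives of $D_i$ at $g_t$ in the directions $P_jg_t-g_t$. Moving in the direction with $j=i$ leaves $P_ig_t$ unchanged, so this term equals $\mu[(P_ig_t-g_t)\log g_t]$. For $j\ne i$, convexity bounds the term by $D_i(P_jg_t)-D_i(g_t)$. Summing and using~\eqref{eq:pairstep}, we get
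\[
 A'(t)\le\Phi'(t)+2WA(t).
\]
Multiply by $e^{-2Wt}$ and integrate. Since $A\ge0$,
\[
 A(0)\ge-\int_0^\infty e^{-2Wt}\Phi'(t)\,dt
 =\Phi(0)-2W\int_0^\infty e^{-2Wt}\Phi(t)\,dt\ge\frac{\Phi(0)}{1+2CW}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hardcore}]
Since $\lambda_c(\Delta)\le4/(\Delta-2)$, we have $\lambda\le4$ and $\lambda\Delta\le12$. The conditional law of a pair of vertices is a product, unless they are adjacent and neither has an occupied neighbor outside the pair. In that case it is the distribution $p$ on $\{00,10,01\}$ with weights $1,\lambda,\lambda$. We claim that $p$ satisfies $\mathrm{AT}(1+O(\lambda))$.

If $1/8\le\lambda\le4$, all atoms of $p$ are at least $1/10$, and the claim follows from~\eqref{eq:onesite} and~\eqref{eq:twopoint}. So let $\lambda\le1/8$ and $p[f]=1$. Let $F_1,F_2$ be the conditional expectations of $f$ given the first and the second spin, and put $D=\Ent_p(f)$ and $E_k=\Ent_p(F_k)\le D$. The variational principle for entropy gives $D\ge p[f\log(F_1F_2)]-\log p[F_1F_2]$. Let $r=\lambda/(1+2\lambda)$ be the occupation probability of a vertex under $p$, and let $r_1,r_2$ be those under $fp$. Each $F_k$ is affine in its spin with slope $(r_k-r)/(r(1-r))$, and the two spins have covariance $-r^2$. Hence
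\[
 E_1+E_2-D\le p[F_1F_2]-1=-\frac{(r_1-r)(r_2-r)}{(1-r)^2}.
\]
Up to symmetry, the right side is positive only if $u=r_1-r>0$ and $v=r-r_2\in(0,r]$. Taylor's formula then gives $E_1\ge u^2/(2(r+u))$ and $E_2\ge v^2/(2r)$. If $u\le r$, then $uv\le\sqrt8\,rD$. If $u>r$, then $E_1\ge u/4$ and $uv\le4rD$. As $r/(1-r)^2\le\lambda$, in all cases $E_1+E_2\le(1+4\lambda)D$. The two averaged conditional entropies therefore sum to $2D-E_1-E_2\ge(1-4\lambda)D$, which proves the claim.

It follows that $W=O(\lambda\Delta)=O(1)$. Theorem~\ref{thm:pair} and the inequality of~\cite{CE,CFYZ} give $K_\pi=O_\delta(1)$ for every order. Finally, $P_\pi(x,I)\le\lambda^{|I|}\le(1+\lambda)^n\mu(I)$, so~\eqref{eq:mixing} applies with $t_0=1$ and $B=n\log5$.
\end{proof}

\subsection{A reverse log-Sobolev inequality for one sweep}

For a function $\phi$ on $[q]^n$, let
\[
 |\nabla\phi|^2(x)=\sum_i\max_{x'}\big(\phi(x)-\phi(x')\big)_+^2 ,
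\]
where $x'$ ranges over the $i$-line through $x$.

\begin{lemma}\label{lem:reverse}
Let $\mu$ be as in~\eqref{eq:soft} and write $P=P_\pi$. For every $f>0$, at every state,
\[
 Pf\cdot|\nabla\log Pf|^2\le\Gamma_\pi\big(P(f\log f)-Pf\log Pf\big).
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $\nu(y)=P(x,y)f(y)/Pf(x)$. For each $i$, choose a spin $a_i$, and let $x^i$ be $x$ with $x_i$ replaced by $a_i$. We must show that
\begin{equation}\label{eq:reversegoal}
 \sum_i\Big(\log\frac{Pf(x)}{Pf(x^i)}\Big)_+^2\le\Gamma_\pi\KL(\nu\,\|\,P(x,\cdot)).
\end{equation}
Factor $P(x,y)=\prod_jp_j(y_j)$ and $\nu(y)=\prod_jr_j(y_j)$, where $p_j$ and $r_j$ are the conditional laws of $y_j$ given $y_1,\dots,y_{j-1}$. Explicitly,
\[
 p_j(c)\propto\exp\Big(h_j(c)+\sum_{k<j}J_{kj}(y_k,c)+\sum_{k>j}J_{kj}(x_k,c)\Big).
\]
Replacing $x$ by $x^i$ tilts $p_j$ by $e^{\theta_{ij}}$, where
\[
 \theta_{ij}(c)=\big(J_{ij}(a_i,c)-J_{ij}(x_i,c)\big)\one\{j<i\}.
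\]
Apply the same tilts to $\nu$; that is, define a probability distribution $\nu_i$ and a function $S_i$ by
\[
 \nu_i(y)=\prod_j\frac{r_j(y_j)e^{\theta_{ij}(y_j)}}{r_j[e^{\theta_{ij}}]},
 \qquad
 S_i(y)=\sum_j\log\frac{r_j[e^{\theta_{ij}}]}{p_j[e^{\theta_{ij}}]}.
\]
Then
\[
 \frac{Pf(x^i)}{Pf(x)}=\sum_y\nu(y)\frac{P(x^i,y)}{P(x,y)}=\nu_i[e^{S_i}].
\]
By the Jensen and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:jensen}
 \Big(\log\frac{Pf(x)}{Pf(x^i)}\Big)_+^2\le\nu_i[S_i]^2\le\nu\big[(\nu_i/\nu)^2\big]\,\nu[S_i^2].
\end{equation}

Let $\alpha_{ij}=\|J_{ij}\|_\infty$, so that $\|\theta_{ij}\|_\infty\le2\alpha_{ij}\le2\sqrt s$. The second derivative of $t\mapsto\log r_j[e^{t\theta_{ij}}]$ is a variance of $\theta_{ij}$, and so is at most $4\alpha_{ij}^2$. Thus $r_j[e^{2\theta_{ij}}]/r_j[e^{\theta_{ij}}]^2\le e^{4\alpha_{ij}^2}$. Summing out $y_n,\dots,y_1$ in turn gives
\begin{equation}\label{eq:second}
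 \nu\big[(\nu_i/\nu)^2\big]\le e^{4s}.
\end{equation}

We next linearize $S_i$. Let $u_j=r_j-p_j$, a signed measure of total mass zero, and write $\epsilon=2\alpha_{ij}$. By the mean value theorem, the $j$-th term of $S_i$ equals $u_j[e^{\theta_{ij}}]/\xi$ for some $\xi\in[e^{-\epsilon},e^\epsilon]$. We have
\[
 |u_j[e^{\theta_{ij}}]-u_j[\theta_{ij}]|\le\tfrac12\epsilon^2e^\epsilon\|u_j\|_1,\qquad
 |u_j[\theta_{ij}]|\le\epsilon\|u_j\|_1,\qquad |1/\xi-1|\le\epsilon e^\epsilon .
\]
Hence this term differs from $u_j[\theta_{ij}]$ by at most $\frac32\epsilon^2e^{2\epsilon}\|u_j\|_1$. Viewing $u=(u_j(c))$ as a vector in $\mathbb R^{nq}$, we obtain
\[
 \big|S_i-(T_\pi u)(i,a_i)+(T_\pi u)(i,x_i)\big|\le6e^{4\sqrt s}\sum_j\alpha_{ij}^2\|u_j\|_1 .
\]
The symmetric matrix $(\alpha_{ij}^2)$ has row sums at most $s$, hence norm at most $s$. Also $\|u\|_2^2\le\sum_j\|u_j\|_1^2$. So, for every $y$,
\begin{equation}\label{eq:linear}
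 \sum_iS_i^2\le\big(\sqrt2\,\|T_\pi\|+6se^{4\sqrt s}\big)^2\sum_j\|u_j\|_1^2 .
\end{equation}
Pinsker's inequality and the chain rule give $\nu\big[\sum_j\|u_j\|_1^2\big]\le2\KL(\nu\,\|\,P(x,\cdot))$. Together with \eqref{eq:jensen}--\eqref{eq:linear}, this proves~\eqref{eq:reversegoal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
By reversibility and the inequality $a-c\le a\log(a/c)$, every $g>0$ satisfies
\[
 \cE(g,\log g)=\sum_i\sum_{x,x'}\mu(x)P_i(x,x')\big(g(x)-g(x')\big)_+\log\frac{g(x)}{g(x')}
 \le\mu\big[g\,|\nabla\log g|^2\big].
\]
Take $g=P_\pi f$ and average Lemma~\ref{lem:reverse} over $\mu$. With $\mathrm{MLSI}(C)$ this gives
\[
 \Ent_\mu(P_\pi f)\le C\Gamma_\pi\big(\Ent_\mu(f)-\Ent_\mu(P_\pi f)\big),
\]
so $K_\pi\le1+C\Gamma_\pi$. Reversing the order transposes $T_\pi$, so the same bound holds for $K_{\bar\pi}$.

Let $\mu_0$ be the product distribution with the same fields and no interactions, and let $a=\sum_{i,j}\alpha_{ij}\le\sqrt{sn^3}$. Then $P_\pi(x,y)\le e^{2a}\mu_0(y)\le e^{3a}\mu(y)$. The mixing bound is~\eqref{eq:mixing} with $t_0=1$ and $B=1+3\sqrt{sn^3}$.

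For variance, apply Lemma~\ref{lem:reverse} to $1+tf$ and let $t\downarrow0$. This gives $|\nabla P_\pi f|^2\le\frac12\Gamma_\pi(P_\pi(f^2)-(P_\pi f)^2)$. Since $\sum_i\mu[\Var_i(g)]=\cE(g,g)\le\mu[|\nabla g|^2]$, we conclude as for entropy.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ising}]
Let $J_\pi$ be the strictly lower triangular part of $J$ in the order $\pi$. With $J_{ij}(a,c)=J_{ij}ac$ we have $\|T_\pi\|=2\|J_\pi\|$ and $s\le\|J\|^2\le4\|J_\pi\|^2$. Number the positions $0,\dots,n-1$ and write $J_\pi=\sum_{\ell:\,2^\ell<n}J^{(\ell)}$, where $J^{(\ell)}$ keeps the entries whose two positions have highest differing binary digit $\ell$. Each $J^{(\ell)}$ is a direct sum of submatrices $J_{A,B}$ with $A,B$ disjoint and of size at most $2^\ell$. In particular, $\|J_\pi\|\le\lceil\log_2n\rceil\|J\|$, which is the classical bound for triangular truncation. In the first part $\|J\|\le1$, because $J$ has trace zero. Hence $\Gamma_\pi=O(\log^2n)$, and Theorem~\ref{thm:soft} applies.

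For the SK model, let $A,B$ be disjoint sets of size at most $k$. The standard bound for Gaussian matrices~\cite[Theorem~II.13]{DS} gives
\[
 \Pr\big[\|J_{A,B}\|>\beta n^{-1/2}(2\sqrt k+t)\big]\le e^{-t^2/2}.
\]
There are at most $(en/k)^{2k}$ such pairs. Take $t^2=8k\log(en/k)$. Outside an event of probability at most $\sum_{k\le n}(en/k)^{-2k}\le1/n$, we then have
\[
 \|J_{A,B}\|\le5\beta\sqrt{(k/n)\log(en/k)}
\]
for all $k$, $A$ and $B$. Summing over $k=2^\ell<n$ shows that $\|J_\pi\|\lesssim\beta$ for all $\pi$ at once. Thus $\Gamma_\pi=O_\beta(1)$. The mixing bound follows from Theorem~\ref{thm:soft} and~\cite{Wang}.
\end{proof}

\section{Lower bounds for the systematic scan dynamics}

We verify approximate tensorization in our examples with the following criterion, proved in Section~\ref{sec:drift}.

\begin{lemma}\label{lem:drift}
There is a universal constant $M_0$ such that the following holds for $M\ge M_0$ and $r\ge1$. Let $\emptyset\ne\Omega_0\subsetneq\Omega$, and suppose that $\mu(\cdot\mid\Omega_0)$ satisfies $\mathrm{AT}(C_0)$. Suppose that each $x\in\Omega\setminus\Omega_0$ is assigned $r$ \emph{parents} in $\Omega$, each differing from $x$ in one coordinate, and that these $r$ coordinates are distinct. If the children of every state $y$ have total mass at most $\mu(y)/M$, then $\mu$ satisfies $\mathrm{AT}(C)$ with
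\[
 C\lesssim C_0+\frac{\log(1/\mu_*)}{r\log M}.
\]
\end{lemma}

When $\Omega_0$ is a single state, we may take $C_0=0$.

\subsection{Slow mixing on three coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:mixlower}(2)]
Let $k$ be a large integer, $B=12k$ and $N=B^{6k}$. Each coordinate takes values in $\{0,\dots,k,*\}$, and coordinates are indexed modulo $3$. For $0\le t\le3k$, let
\[
 x_t=\big(\lfloor(t+2)/3\rfloor,\lfloor(t+1)/3\rfloor,\lfloor t/3\rfloor\big),
\]
and let $y_t$ be $x_t$ with coordinate $t+2$ replaced by $*$. The support consists of the $x_t$, the $y_t$, and all states with at least two stars. Thus $|\Omega|=9k+6\le\sqrt N$. Give $x_t$ weight $B^t$, and give a state with $j\ge1$ stars weight $N^j$. Then $\mu_*\ge N^{-4}$, so $\mu$ is $N^{-4}$-marginally bounded.

Take $\Omega_0=\{(*,*,*)\}$. The parent of $x_t$ is $y_t$. The parent of any other state outside $\Omega_0$ is obtained by replacing its first numerical entry by a star. Lemma~\ref{lem:drift} with $r=1$ and $M=\sqrt N$ gives $\mathrm{AT}(O(1))$.

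We check total connectedness. It is trivial if two coordinates are pinned. With no pinning, or one coordinate pinned to $*$, the parents lead to $(*,*,*)$. Suppose one coordinate is pinned to a number. Every remaining state with one star is adjacent to the unique remaining state with two stars. The remaining $x_t$ have consecutive indices, so they are connected to each other. Either there are at least two of them, or the only one is $x_0$ or $x_{3k}$ and the pinned coordinate is not the second. In both cases one of their parents $y_t$ respects the pinning.

The states $y_t$ have the forms $(a,*,a)$, $(a+1,a,*)$ and $(*,a+1,a)$. It follows that for $t<3k$ the $(t+1)$-line through $x_t$ is exactly $\{x_t,x_{t+1}\}$. Start the scan with order $1,2,3$ at $x_0$. With probability at least $1-3k/B=3/4$, its first $3k$ updates lead to $x_1,\dots,x_{3k}$. Each of these states has measure at most $N^{-2}$, so $\tmix(P_\pi)>k$. Finally, choose the largest $k$ with $\log N^4=24k\log(12k)\le\log(1/b)$.
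\end{proof}

\subsection{Two adjacent layers of the hypercube}\label{sec:layers}

Let $m$ be a large odd integer, let $S(z)=\sum_iz_i$, and let $\rho$ be uniform on
\[
 \mathcal Z=\{z\in\{\pm1\}^m:S(z)=\pm1\}.
\]
An update at $k$ flips $z_k$ with probability $1/2$ if $z_k=S(z)$, and does nothing otherwise. So $\rho$ is $\frac12$-locally bounded, and the updated state $z'$ satisfies
\begin{equation}\label{eq:mean}
 \E[S(z')\mid z]=-\E[z'_k\mid z]=\tfrac12\big(S(z)-z_k\big).
\end{equation}
Every pinning leaves either one point or two adjacent layers of a smaller cube, so $\rho$ is totally connected.

\begin{lemma}\label{lem:layers}
The distribution $\rho$ satisfies $\mathrm{AT}(O(1))$.
\end{lemma}

\begin{proof}
Appending $z_0=-S(z)$ identifies $\rho$ with the uniform distribution on the middle layer of $\{\pm1\}^{m+1}$. Let $z^{ij}$ be $z$ with two entries exchanged, and let $Q_{ij}=\E_\rho(\sqrt{f(z^{ij})}-\sqrt{f(z)})^2$. The log-Sobolev inequality of Lee and Yau~\cite{LY} for the Bernoulli--Laplace model states that $\Ent_\rho(f)\lesssim m^{-1}\sum_{0\le i<j\le m}Q_{ij}$. Since $(ij)=(0i)(0j)(0i)$, we have $Q_{ij}\le6Q_{0i}+3Q_{0j}$. Finally, $Q_{0i}=4\rho[\Var_i(\sqrt f)]\le4\rho[\Ent_i(f)]$.
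\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixlower}(1)]
For large $m$, the map $w\mapsto2\pi\mathrm i+\log(2-e^{w/m})$ sends the disc $|w-2\pi\mathrm i|\le1$ into itself, so it has a fixed point $w$ there. As $\log(2-e^{w/m})=-w/m+O(m^{-2})$, we have $\operatorname{Re}w=O(m^{-2})$. The number $\omega=e^{w/m}\ne1$ satisfies $\omega^m+\omega=2$. Put $\zeta=\omega^{-m}$. Then $\zeta\ne1$ and $|\zeta|\ge e^{-O(1/m^2)}$.

By~\eqref{eq:mean}, each update acts linearly on the mean of $z$. Apply these linear maps, for $k=1,\dots,m$, to the complex vector with entries $-\omega^{m-k}$. Its entries sum to $(1-\omega^m)/(\omega-1)=1$. By induction, after update $k$ the sum is $(\omega^{1-k}+\omega^{m-k})/2=\omega^{-k}$ and the $k$-th entry is $-\omega^{-k}$. So the sweep multiplies this vector by $\zeta$. A left eigenvector for $\zeta$ gives a linear function $\varphi$ with $P_\pi\varphi=\zeta\varphi$. It does not vanish identically on $\mathcal Z$, because $\mathcal Z$ spans $\mathbb C^m$, and $\rho[\varphi]=0$ because $\zeta\ne1$. Normalize it so that $\max_{\mathcal Z}|\varphi|=\varphi(z^*)=1$.

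Now take $m\in\{\Delta-1,\Delta\}$ odd. Let $\mu$ be the product of $N=\lfloor n/m\rfloor$ copies of $\rho$ and $n-Nm$ fair bits. Scan each copy in its natural order, starting from $z^*$. After $t$ sweeps, the average of $\varphi$ over the copies has mean $\zeta^t$, whereas its mean under $\mu$ is zero. Its variance is at most $1/N$ in both cases. By Chebyshev's inequality, the total variation distance is at least $1-8/(N|\zeta|^{2t})$. Hence $\tmix(P_\pi)\gtrsim m^2\log(N/16)$.
\end{proof}

We next show that one sweep can move almost all the mass of a function out of a set while losing very little entropy.

\begin{lemma}\label{lem:switch}
There are a set $A\subseteq\mathcal Z$ and a function $F:\mathcal Z\to[0,1]$ vanishing outside $A$ such that $g=P_m\cdots P_1F$ satisfies
\[
 \rho[F]\ge\tfrac1{192},\qquad
 \Ent_\rho(F)-\Ent_\rho(g)\lesssim\tfrac1m,\qquad
 \rho[g\one_A]\le e^{-\Omega(m)} .
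\]
\end{lemma}

\begin{proof}
Let $Z_0\sim\rho$, let $Z_k$ be obtained from $Z_{k-1}$ by an update at $k$, and put $S_k=S(Z_k)$. By reversibility, $g(Z_m)=\E[F(Z_0)\mid Z_m]$. For $0\le k\le m$ define
\[
 \phi_k(z)=\frac1m\sum_i(i-k)z_i .
\]
The function $\phi_k$ does not depend on $z_k$, and $\phi_k=\phi_{k-1}-S/m$. Therefore
\[
 \eta:=\phi_m(Z_m)-\phi_0(Z_0)=-\frac1m\sum_{k=0}^{m-1}S_k .
\]
By~\eqref{eq:mean}, the variables $\xi_k=S_k-\frac12(S_{k-1}-(Z_0)_k)$ are martingale differences, and $|\xi_k|\le1$. Summing them gives $2\sum_k\xi_k=\sum_{k=0}^{m-1}S_k+2S_m-S_0$. Thus $m|\eta|\le2|\sum_k\xi_k|+3$, and Azuma's inequality yields
\begin{equation}\label{eq:eta}
 \E[\eta^4]\lesssim m^{-2},\qquad \Pr[|\eta|\ge1/4]\le e^{-\Omega(m)}.
\end{equation}

For $\theta\in[0,2]$, let $\operatorname{dist}_\theta(t)$ be the distance from $t$ to $\theta+2\mathbb Z$. Put
\[
 G(t)=\big(\tfrac14-\operatorname{dist}_\theta(t)\big)_+^2,\qquad
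 F=G(\phi_0),\qquad A=\{\operatorname{dist}_\theta(\phi_0)\le\tfrac12\}.
\]
The average of $\rho[F]$ over $\theta$ is $1/192$, and we fix $\theta$ with $\rho[F]\ge1/192$. Since $\phi_0=\phi_m+S$, we have $\phi_0(Z_m)=\phi_0(Z_0)+\eta\pm1$. So $F(Z_0)>0$ and $|\eta|<1/4$ imply $Z_m\notin A$. Hence $\rho[g\one_A]=\E[F(Z_0)\one_A(Z_m)]\le e^{-\Omega(m)}$.

For the entropy loss, let $a=G(\phi_0(Z_0))$ and $c=G(\phi_m(Z_m))+1/m$. As $c$ is a function of $Z_m$, applying~\eqref{eq:variational} conditionally on $Z_m$ gives
\[
 \Ent_\rho(F)-\Ent_\rho(g)=\E\,d(a,g(Z_m))\le\E\,d(a,c).
\]
The function $\sqrt G$ is $1$-Lipschitz, so $|\sqrt a-\sqrt c|\le|\eta|+m^{-1/2}$ and $\sqrt{a/c}\le1+\sqrt m|\eta|$. Therefore
\[
 d(a,c)\le\frac{(a-c)^2}{c}\le\frac{(2+\sqrt m|\eta|)^4}{m},
\]
and~\eqref{eq:eta} completes the proof.
\end{proof}

\subsection{Optimality of the contraction rate}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
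Let $m$ be the largest odd integer with $5m\le\Delta$, let $M=1/(2b)$, and let $H\ge1$ be an integer chosen below.

\emph{Ladders.} A \emph{ladder} is the distribution on $t\in\{0,\dots,H\}$ with weights $M^t$, encoded in two coordinates as $(\lceil t/2\rceil,\lfloor t/2\rfloor)$. Its nontrivial lines are the pairs $\{t,t+1\}$. Lemma~\ref{lem:drift} with $\Omega_0=\{H\}$ and $r=1$ shows that it satisfies $\mathrm{AT}(O(H))$. So does the product $\gamma$ of $m$ ladders, which we view as a distribution on $u\in\{0,\dots,H\}^m$. Let $e_1,\dots,e_m$ be the unit vectors.

The conditional law $\gamma(\cdot\mid u\ne0)$ also satisfies $\mathrm{AT}(O(H))$. To see this, extend a function $f$ on $\{u\ne0\}$ by $f(0)=f(e_1)$, use $\Ent_{\gamma\one\{u\ne0\}}(f)\le\Ent_\gamma(f)$, and apply approximate tensorization for $\gamma$. The only extra terms come from the lines $\{0,e_k\}$ with $k\ge2$. By~\eqref{eq:onesite}, such a line contributes at most
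\[
 \big(2+\log(M+1)\big)\gamma(0)\big(\sqrt{f(e_1)}-\sqrt{f(e_k)}\big)^2
 \le\gamma(e_k)\big(\sqrt{f(e_1)}-\sqrt{f(e_k)}\big)^2 .
\]
By~\eqref{eq:twopoint}, this is at most four times the total contribution of the lines $\{e_1,e_1+e_k\}$ and $\{e_k,e_1+e_k\}$. These lines are distinct for distinct $k$, so the extra terms cost only a constant factor.

\emph{The distribution.} Take $A$, $F$ and $g$ from Lemma~\ref{lem:switch}. Let $\mu$ be the law of $(u,z,v)\sim\gamma\otimes\rho\otimes\gamma$ conditioned to avoid the two sets
\[
 \{u\ne0,\ z\in A,\ v=0\}\qquad\text{and}\qquad\{u=0,\ z\notin A,\ v\ne0\}.
\]
There are $5m\le\Delta$ coordinates, so the complete graph serves as the commutation graph. Every line of $\mu$ is contained in a line of the product. Hence all nonzero transition probabilities are at least $1/(M+1)\ge b$.

Let $\Omega_0=\{u\ne0,v\ne0\}$. Conditioned on $\Omega_0$, the three components are independent, so $\mu(\cdot\mid\Omega_0)$ satisfies $\mathrm{AT}(O(H))$. Give every other state $m$ parents as follows. If $v=0$, and either $u\ne0$ or $z\in A$, its parents are the states $(u,z,e_k)$. Otherwise $u=0$, and its parents are the states $(e_k,z,v)$. All these parents belong to $\Omega$. Each state has at most two children, each lighter by a factor $M$. Since $\log(1/\mu_*)\lesssim mH\log M$, Lemma~\ref{lem:drift} with $r=m$ and $M/2$ in place of $M$ shows that $\mu$ satisfies $\mathrm{AT}(\kappa_1H)$ for a universal $\kappa_1$. We take $H=\lfloor C/\kappa_1\rfloor$.

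\emph{The test function.} Let $U=\{u=v=0\}$ and $p=\mu(U)$. Given $U$, the law of $z$ is $\rho$. Comparing with the states in which all ladders are at height $H$ gives $p\le M^{-2mH}$. The function $f=F(z)\one_U$ is supported on $U$, so
\begin{equation}\label{eq:bigentropy}
 \Ent_\mu(f)\ge\mu[f]\log(1/p)\gtrsim p\,mH\log M .
\end{equation}
Choose $\pi$ so that the operator $P_\pi$ applies to $f$ first the updates of $u$, then those of $z_1,\dots,z_m$, and then those of $v$.

For $z\in A$, the lines through $(0,z,0)$ in the coordinates of $u$ are singletons. So the first group of updates leaves $f$ unchanged. The second group turns $f$ into $g(z)\one_U$ and, by Lemma~\ref{lem:switch}, loses entropy $O(p/m)$. The third group does not change $z$. For $z\notin A$, the lines through $(0,z,0)$ in the coordinates of $v$ are singletons, so entropy is lost only on $\{z\in A\}$. The function has mass $p\,\rho[g\one_A]$ on that set throughout. By the first inequality in~\eqref{eq:onesite}, these $2m$ updates lose at most
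\[
 2m\,p\,e^{-\Omega(m)}\log(1/b)\lesssim p/m,
\]
where we used $\log(1/b)\le e^{\Delta/\kappa}$ with $\kappa$ large. The total loss is thus $O(p/m)$. Comparing with~\eqref{eq:bigentropy}, we get $K_\pi\gtrsim m^2H\log M\gtrsim C\Delta^2\log(1/b)$.
\end{proof}

\subsection{Tensorization from a drift condition: proof of Lemma~\ref{lem:drift}}\label{sec:drift}

We work with a truncated version of $d$. For $a,c>0$ and $R\in[1,\infty]$, let
\[
 \ell_R(a,c)=(\sqrt a-\sqrt c)^2\min\{R,\,1+\log_+(a/c)\}.
\]
The ratio $d(a,c)/\ell_\infty(a,c)$ is a positive continuous function of $a/c\ne1$, with limits $1,2,1$ at $0,1,\infty$. Hence $d\lesssim\ell_\infty\lesssim d$.

\begin{lemma}\label{lem:truncated}
Let $L=\log M\ge2$ and $L\le R<\infty$. For all $a,a',c>0$ and $f>0$, the following hold.
\begin{enumerate}
\item If $R\ge\log(1/\mu_*)$, then $\Ent_\mu(f)\lesssim\mu[\ell_R(f,c)]$.
\item $\ell_L(a,a')\lesssim\inf_{t>0}\big(d(a,t)+Md(a',t)\big)$.
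\item $\ell_R(a,c)\le6L\sqrt M\,\ell_R(a',c)+O(R/L)\,\ell_L(a,a')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B=\{f>e^Rc\}$, and let $g$ equal $c$ on $B$ and $f$ elsewhere. By subadditivity, \eqref{eq:variational} and~\eqref{eq:onesite},
\[
 \Ent_\mu(f)\le\Ent_\mu(g)+\Ent_\mu(f-g)\le\mu[d(f,c)\one_{B^c}]+R\,\mu[f\one_B].
\]
Outside $B$ we have $\ell_\infty(f,c)\le2\ell_R(f,c)$, and on $B$ we have $Rf\lesssim\ell_R(f,c)$.

(2) If $a\le a'$, this follows from~\eqref{eq:twopoint}. Let $a>a'$. The minimizer $t=(a+Ma')/(M+1)$ satisfies $a-t\ge(a-a')/2$, so $\sqrt a-\sqrt t\ge(\sqrt a-\sqrt{a'})/4$. It also satisfies $a/t\ge\frac12\min\{M,a/a'\}$. Hence $\ell_L(a,a')\lesssim\ell_\infty(a,t)\lesssim d(a,t)$.

(3) Suppose first that $a>\sqrt Ma'$. If $a\le c$, then $\ell_R(a,c)\le\ell_R(a',c)$. If $a>c$, then $\ell_R(a,c)\le Ra$, while $\ell_L(a,a')\gtrsim La$.

Suppose next that $a\le\sqrt Ma'$ and $a'\ge4c$. Then $(\sqrt a-\sqrt c)^2\le\sqrt Ma'\le4\sqrt M(\sqrt{a'}-\sqrt c)^2$. The minimum in $\ell_R(a,c)$ exceeds the one in $\ell_R(a',c)$ by at most $L/2$, so it is at most $L$ times as large. Thus $\ell_R(a,c)\le4L\sqrt M\,\ell_R(a',c)$.

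Suppose finally that $a\le\sqrt Ma'$ and $a'<4c$. Let $t=1+\log_+(a/a')\le L$. Then $1+\log_+(a/c)\le3t$, and so
\[
 \ell_R(a,c)\le6t(\sqrt a-\sqrt{a'})^2+6t(\sqrt{a'}-\sqrt c)^2\le6\ell_L(a,a')+6L\,\ell_R(a',c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
By continuity we may assume $f>0$. Let $L=\log M$ and $R=\log(1/\mu_*)$. Every child has mass at most $1/M$, so $R\ge L$. Put
\[
 c=\mu[f\mid\Omega_0],\qquad X=\mu[\ell_R(f,c)],\qquad X_0=\mu[\ell_R(f,c)\one_{\Omega_0}],\qquad D=\sum_iD_i(f).
\]
By the assumption on $\Omega_0$ and the monotonicity of entropy in the weight,
\[
 X_0\lesssim\Ent_{\mu\one_{\Omega_0}}(f)\le C_0D .
\]

Write $x\to y$ if $y$ is a parent of $x$. To such a pair associate the weight that gives $\mu(x)$ to $x$ and $M\mu(x)$ to $y$. Within one line, each state is a child at most once, and the total weight it receives as a parent is at most its own mass. So the weights of the pairs in a line add up to at most $2\mu$ on that line. Superadditivity and Lemma~\ref{lem:truncated}(2) give
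\[
 \sum_{x\to y}\mu(x)\,\ell_L(f(x),f(y))\lesssim D .
\]
Now apply Lemma~\ref{lem:truncated}(3) with $a=f(x)$ and $a'=f(y)$. Average over the $r$ parents of $x$, and sum over $x\notin\Omega_0$ with weights $\mu(x)$. This yields
\[
 X-X_0\le\frac{6L}{\sqrt M}\,X+O\Big(\frac{R}{rL}\Big)D .
\]
If $M_0$ is large enough, the coefficient of $X$ on the right is at most $1/2$. Then $X\lesssim(C_0+R/(rL))D$, and Lemma~\ref{lem:truncated}(1) completes the proof.
\end{proof}

\end{document}
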